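# Degree of Localization for the 1D Schrödinger Equation with a Piecewise-Constant Random Potential: Uniform Asymptotics and Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak-disorder formula with a controlled relative error is proved for the spectral dependence $W(U)$ of the degree of localization at the edge of a random step potential of strength $\Delta$. It contains Kozlov's second-order formula and gives the next order. It remains valid up to windows of width $\Delta^2$ around the energies at which a step holds a whole number of quarter-wavelengths, and the limiting profiles inside these windows are also found. The energies previously identified as points of delocalization carry peaks of $W$ of order $\Delta^2$. Each peak is flanked by two minima of order $\Delta^4$, whose depth is calculated. The limiting return probability (Anderson criterion) is obtained through third order.

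## 1. Introduction, Setting, and Main Results

One-dimensional models are among the few disordered systems in which localization can be followed quantitatively, and they describe layered media directly [1]. Their best understood characteristic is the Lyapunov exponent $\gamma$, the inverse localization length [2]. Quantities built from normalized eigenfunctions are harder to treat, because the normalization involves the whole sample.

For such quantities at the edge of a sample, Kozlov developed a formal perturbation theory, first for a discrete chain [3] and then for a continuous step potential [4]. Edge intensities are also related to the Wigner delay time, whose weak-disorder law is known after averaging over the phase of the wave [5–7]. Phase averaging fails at commensurate energies, as the band centre of the discrete chain shows [8–10]. For the step potential, Díaz et al. [11] found a narrow dip in transmission when a step holds half a wavelength. Herrera-González, Izrailev and Makarov [12] formally derived the corresponding peak of $\gamma$. They noted that their formula fails on the flanks of the peak, where $\gamma$ is smallest.

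We consider the model of [4]. Let $H=-d^2/dx^2+\mathcal U(x)$, where $\mathcal U=u+\Delta\xi_n$ on $[(n-1)b,nb]$ for $n=1,\dots,N$, and $\mathcal U=0$ elsewhere. Here $u<0$ and $b>0$ are fixed and $\Delta$ is small. The $\xi_n$ are independent, with a bounded, piecewise continuous, compactly supported density $p$ and moments
$$M_m=\int\xi^mp(\xi)\,d\xi,\qquad M_1=0.\tag{1}$$
Let $\psi_n$ be the normalized bound states, $E_n$ their energies, and $r=Nb$ the edge. We study
$$W_N(U)=\Big\langle\sum_n\psi_n(r)^4\,\delta(U-E_n)\Big\rangle,\qquad W=\lim_{N\to\infty}W_N,\qquad D=\int W\,dU.\tag{2}$$
The function $W$ is the spectral dependence of the degree of localization. The number $D$ measures the probability that a particle started at the edge is found there at infinite time. With $k=\sqrt{U-u}$, the main formula of [4] is
$$W=\frac{M_2\Delta^2}{2\pi u^2}\,\frac{\sin^2kb}{kb}+O(\Delta^3),\tag{3}$$
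and its zeros $kb=\pi,2\pi,\dots$ were interpreted there as points of delocalization.

To state our results, put $\kappa=\sqrt{-U}$, $\epsilon=\Delta/k$, and
$$k_\xi^2=k^2-\Delta\xi,\qquad S_\xi=\frac{\sin bk_\xi}{k_\xi},\qquad \xi_*=\frac{\langle\xi S_\xi\rangle}{\langle S_\xi\rangle}.\tag{4}$$
Let $d$ and $d_3$ be the distances from $kb$ to $\frac\pi2\mathbb Z$ and to $\frac\pi3\mathbb Z$. Constants depend only on $u,b,p$ and on the orders of the moments or derivatives involved.

**Result 1 (uniform formula).** There is a constant $C_0$ such that in the domain
$$u+C_0\Delta\le U<0,\qquad d\ge C_0\epsilon^2\tag{5}$$
we have
$$W=\frac{k\Delta^2}{2\pi u^2b}\big\langle(\xi-\xi_*)^2S_\xi^2\big\rangle\Big[1+O\Big(\frac{\epsilon^2}{d}+\frac{\epsilon^3}{d_3+\epsilon^2}+\frac{\epsilon^2}{\kappa}\Big)\Big],\tag{6}$$
$$\gamma=\frac{\Delta^2}{8k^2b}\big\langle(\xi-\xi_*)^2S_\xi^2\big\rangle\Big[1+O\Big(\frac{\epsilon^2}{d}\Big)\Big].\tag{7}$$
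In particular, (3) holds at every fixed $U\in(u,0)$ with $d>0$. If also $d_3>0$, then
$$W=\frac{k}{2\pi u^2b}\Big[M_2\Delta^2-M_3\Delta^3\frac{d}{dU}\Big]\frac{\sin^2kb}{k^2}+O(\Delta^4).\tag{8}$$

**Result 2 (resonances).** Let $j\ge1$ be an integer with $k_j=\pi j/2b<\sqrt{-u}$. Put
$$g=\frac2{\pi j},\qquad\sigma^2=\frac{M_2b^2\Delta^2}{4k_j^2},\qquad \alpha_j=\arctan\frac{\sqrt{-u-k_j^2}}{k_j},$$
and define $y$ by $kb=\pi j/2+\sigma^2(y+g/2)$. Then, uniformly for bounded $y$,
$$W=\frac{M_2\Delta^2}{2\pi u^2k_jb}\big[F_j(y,\alpha_j)+o(1)\big],\qquad \gamma=\frac{M_2\Delta^2}{8k_j^4b}\big[\bar F_j(y)+o(1)\big].\tag{9}$$
The function $F_j(y,\alpha)$, defined in (30), is continuous, strictly positive, and independent of $u,b,p$. Its mean over $\alpha\in(0,\pi)$ is $\bar F_j$.

For even $j$, with $I$ the modified Bessel function,
$$\bar F_j=\frac2g\,\mathrm{Re}\,\frac{I_{1-iy}(g)}{I_{-iy}(g)},\qquad F_j=\frac{1+O(1/j)}{1+y^2}\quad(j\to\infty).\tag{10}$$
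For odd $j$, $F_j$ has period $\pi/2$ in $\alpha$, and $\bar F_j<1$.

Thus (3) fails at leading order at each of its zeros. At each odd $j$ it also fails for an open set of depths $u$, because $\alpha_j$ runs through $(0,\pi/2)$ as $u$ varies.

**Result 3 (minima).** Let $j$ be even, $kb=\pi j/2+\tau b\Delta/2k_j$, and $v=\tau-M_2/\tau$. Uniformly for $\tau$ in compact subsets of $\mathbb R\setminus\{0\}$,
$$W=\frac{b\Delta^4}{8\pi u^2k_j^3}\Big[M_4-M_2^2-\frac{M_3^2}{M_2}+M_2\Big(v-\frac{M_3}{M_2}\Big)^2+O(\Delta)\Big].\tag{11}$$
The two roots $\tau$ of $v=M_3/M_2$, one of each sign, asymptotically give the smallest value of $W$ near $k_j$. On each compact subset of $(u,0)$ we have $c\Delta^4\le W\le C\Delta^2$.

**Result 4 (Anderson criterion).** With $k_0=\sqrt{-u}$ and $\mathrm{Si}$ the sine integral,
$$D=\frac{M_2\Delta^2}{2\pi u^2b}\Big(k_0-\frac{\sin2k_0b}{2b}\Big)+\frac{M_3\Delta^3}{2\pi u^2b}\Big(b\,\mathrm{Si}(2k_0b)-\frac{2\sin^2k_0b}{k_0}\Big)+o(\Delta^3).\tag{12}$$
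The first term is the one found in [4].

The position and Lorentzian shape of the peak of $\gamma$ at even $j$ are due to [12]. Here we determine $W$, which depends on the joint law of phase and intensity. We also cover the flanks left open in [12] and prove all the statements. Since the Helmholtz equation at fixed frequency has the same form, (7) applies to layered optical media as well.

## 2. Continuous model. Exact expression for the degree of localization

Fix $U<0$, and let $\psi$ be the solution of $H\psi=U\psi$ equal to $e^{\kappa x}$ for $x\le0$. The eigenvalues are the zeros of $\Omega=\psi'(r)/\psi(r)+\kappa$. The Wronskian identity gives
$$\partial_U\Omega=-\frac1{\psi(r)^2}\int_{-\infty}^r\psi^2dx-\frac1{2\kappa}\equiv-\frac1w,$$
and at an eigenvalue $w=\psi_n(r)^2$. Hence $W_N=\langle w\,\delta(\Omega)\rangle$. This is the usual link between edge intensity and delay time [6, 7].

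For a scale $K>0$, to be chosen later, define
$$\zeta=\frac{\psi-i\psi'/K}{\big(\int_{-\infty}^x\psi^2\big)^{1/2}}=|\zeta|e^{i\theta},\qquad\theta\bmod\pi.\tag{13}$$
Since $\psi'/\psi=-K\tan\theta$, we obtain, with $\zeta$ taken at $x=r$,
$$W_N=\frac{K^3}{(K^2+\kappa^2)^2}\Big\langle\frac{|\zeta|^2\,\delta(\theta-\alpha)}{1+|\zeta|^2\cos^2\alpha/2\kappa}\Big\rangle,\qquad\tan\alpha=\frac\kappa K.\tag{14}$$

Crossing one step maps $\zeta$ to
$$\zeta'=\frac{T\zeta}{\sqrt{1+Q(\zeta)}},\qquad T\zeta=A\zeta+B\bar\zeta,\qquad Q(\zeta)=|\zeta|^2q(\theta),\tag{15}$$
where
$$A=\cos bk_\xi+\frac{i(k_\xi^2+K^2)}{2K}S_\xi,\qquad B=\frac{i(k_\xi^2-K^2)}{2K}S_\xi,\qquad|A|^2-|B|^2=1,$$
$$q(\theta)=\int_0^b\Big(\cos\theta\cos k_\xi x-K\sin\theta\,\frac{\sin k_\xi x}{k_\xi}\Big)^2dx=q_0+\mathrm{Re}\,(q_1e^{2i\theta}).\tag{16}$$
The Wronskian identity and (15) give
$$\partial_\xi\theta'=-\frac\Delta K\,\frac{q(\theta)}{|Te^{i\theta}|^2}<0,\qquad|\zeta'|^2\le\frac{\|T\|^2}{\min q}.\tag{17}$$

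The delta function in (14) is to be integrated over $\xi_N$. This amounts to changing variables from $\xi_N$ to $U$ along the curves $\Omega=0$, which (17) permits. What remains is the average of a bounded function of the preceding value of $\zeta$. That function is continuous except at finitely many phases, and by (17) the phase has no atoms. So $W_N$ is continuous for $N\ge2$ and bounded uniformly in $N$ and $U$. It converges whenever $\zeta$ converges in law.

For this convergence we use the following standard facts [13, 14]. Let $T_n$ be independent, identically distributed, bounded matrices in $SL_2(\mathbb R)$. Suppose that they generate a non-compact group with no finite invariant set of directions. Then the direction of $T_1\cdots T_ne$ converges in probability for each $e\neq0$, and for some $\eta>0$
$$\sup_{|e|=1}\langle|T_1\cdots T_ne|^{-\eta}\rangle\le Ce^{-cn}.$$
In our case (17) excludes finite invariant sets. The group is non-compact because it is not abelian.

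Number the steps from the edge inward. The contribution of the $n$-th step to $|\zeta|^{-2}$ is at most $C|T_1\cdots T_ne_n|^{-2}$, with a unit vector $e_n$ independent of $T_1,\dots,T_n$. The same bound with $n=N$ holds for the region $x<0$. Each contribution converges as $N\to\infty$, and the tail of their sum is uniformly small in probability. Hence $\zeta$ converges to a nonzero limit whose law is stationary under (15).

From now on, angle brackets refer to this law, with $\xi$ independent of $\zeta$. Formula (14) then gives $W$, and $D=\lim\int W_N\,dU$.

The increment of $\ln|\zeta|^2$ is bounded, so by stationarity its mean is zero. Together with Furstenberg's formula for $\gamma$, this gives the exact sum rule
$$\langle\ln(1+Q)\rangle=\langle\ln|Te^{i\theta}|^2\rangle=2\gamma b.\tag{18}$$

## 3. Weak disorder. Recurrence relation in adapted coordinates

We work in the domain (5), with $C_0$ large, and write $\nu=\epsilon^2/d\le1/C_0$. Then $c\Delta\le\epsilon\le\Delta^{1/2}$ and $k_\xi\asymp k$, where $\asymp$ means that the ratio lies between two positive constants.

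The function $S_\xi$ is entire in $k_\xi^2$ and has simple zeros. Denoting $d/dU$ by a dot, we therefore have
$$S_\xi=S_0-\Delta\xi\dot S_0+O(\Delta^2),\qquad|S_0|+|\dot S_0|\asymp1.$$
Since $|S_0|\ge cd/k\ge c'C_0\Delta^2$, it follows that $\langle S_\xi\rangle\asymp S_0$ and $|\xi_*|\le C\Delta/|S_0|$.

The key step is to choose $K$ so that the mean reflection from a step vanishes exactly:
$$K^2=k^2-\Delta\xi_*=k^2\big(1+O(\nu)\big),\qquad B=-\frac{i\Delta}{2K}(\xi-\xi_*)S_\xi,\qquad\langle B\rangle=0.\tag{19}$$
Put $\beta^2=\langle|B|^2\rangle$. Up to a relative error $O(\Delta)$ in the maximum norm, $B$ is a product of two linear polynomials in $\xi$. All norms on quadratic polynomials are equivalent, so
$$\max|B|\asymp\beta\asymp\epsilon\,(1+|\xi_*|)(|S_0|+\Delta),\qquad c\Delta^2\le\beta\le C\epsilon.\tag{20}$$

Next, $\langle A\rangle=\langle\cos bk_\xi\rangle+iK\langle S_\xi\rangle$, and $(K-k)\langle S_\xi\rangle=-\Delta\langle\xi S_\xi\rangle/(K+k)=O(\epsilon^2)$. Thus
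$$\langle T\rangle=e^{ikb}+O(\epsilon^2),\qquad\partial_\xi^mT=O(\epsilon)\quad(m\ge1).\tag{21}$$
These estimates also hold for the choice $K=k$, with no condition on $d$.

Write $A=|A|e^{i\varphi}$, $R=B/A$ and $\omega=Re^{-2i\theta}$. Then (15) becomes
$$|\zeta'|^2=\frac{|\zeta|^2\,|1+\omega|^2}{(1-|R|^2)(1+Q)},\qquad e^{2i\theta'}=e^{2i\theta+2i\varphi}\,\frac{1+\omega}{1+\bar\omega}.\tag{22}$$
The phase $\varphi$ is the uniform average of $\theta'-\theta$ over $\theta$. Hence (17) gives $-\partial_\xi\varphi\asymp\epsilon$, while (21) gives $\bar\varphi\equiv\langle\varphi\rangle=kb+O(\epsilon^2)$. For $|n|\le\epsilon^{-1/2}$, the numbers $z_n=\langle e^{2in\varphi}\rangle$ therefore satisfy
$$z_n=e^{2in\bar\varphi}+O(n^2\epsilon^2),\qquad|z_n|\le1-cn^2\epsilon^2,\qquad|1-z_1|\ge cd.\tag{23}$$
Because $\langle B\rangle=0$, and $A$ and $\varphi$ fluctuate by $O(\epsilon)$, we also have
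$$|\langle e^{2in\varphi}R\rangle|\le C(1+|n|)\beta\epsilon.\tag{24}$$
Finally, (16) gives $q_0=\frac b2+\frac\Delta2(\xi-\xi_*)\int_0^bk_\xi^{-2}\sin^2k_\xi x\,dx$, so that $\bar q\equiv\langle q_0\rangle=b/2+O(\nu)$.

## 4. Calculating the degree of localization outside the resonances

### 4.1. Joint statistics of phase and intensity

Let $\mathcal E=s\,\partial_s$. Call a family of smooth functions $h(s)$, $s>0$, *bounded* if for each $m\ge0$ the functions $\mathcal E^mh$ have a common polynomial bound. The next two lemmas are proved in the Appendix.

**Lemma 1.** Let $k^2\ge C_0\Delta$. Let $K=k$, or let $K$ be given by (19) in the domain (5).

(a) For each $m$, $\langle|\zeta|^{2m}\rangle\le C_m\epsilon^{2m}$.

(b) Suppose that $s=|\zeta|^2/\lambda^2$, with $\lambda\ge c\Delta^2$, has uniformly bounded moments of each order. For $h$ in a bounded family, $\langle h(s)\delta(\theta-\alpha)\rangle$ is the sum of two functions of $\alpha$. The first has uniformly bounded derivatives of each order $m\ge0$. The second is uniformly $O(\epsilon^m)$ for every $m$.

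**Lemma 2.** Let $L=\mathcal E^2+\mathcal E-\bar qs\mathcal E$. For $\mathrm{Re}\,\mu>0$ and $h_0$ in a bounded family, the equation $(\mu-L)h=(\mathrm{Re}\,\mu)h_0$ has a solution in a bounded family that does not depend on $\mu$.

We take $s=|\zeta|^2/\beta^2$ and check that its moments are bounded. Fix the order. If $\beta/\epsilon$ exceeds a small constant, the claim is Lemma 1(a).

Otherwise $S_0$ is small by (20). Then $k\ge c$, $q\asymp1$ and $|\zeta|\le C$. Put $a_m=\langle|\zeta|^{2m}\rangle$ and $a_m'=\langle|\zeta|^{2m}e^{2i\theta}\rangle$. Apply stationarity to these two averages, using (18) in place of the first when $m=0$. By (22)–(24),
$$a_{m+1}\le C\beta^2a_m+C\beta\epsilon|a_m'|,\qquad d\,|a_m'|\le C\beta\epsilon\,a_m+Ca_{m+1}.$$
Since $\beta\epsilon/d=\nu\beta/\epsilon$ is small, these inequalities give $a_{m+1}\le C\beta^2a_m$. The claim follows by induction.

### 4.2. Perturbative solution for the harmonics

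We expand in harmonics of the phase, as is customary for the Lyapunov exponent [2], but we keep the intensity. Let
$$X_n(h)=\langle h(s)e^{2in\theta}\rangle.$$
Write $X_n\prec\eta$ if, for every $m$,
$$|X_n(h)|\le C_m\big[\eta\,(1+|n|)^{-m}+\epsilon^m\big],$$
uniformly over the indices considered and over each bounded family. Lemma 1 gives $X_n\prec1$. So only $|n|\le\epsilon^{-1/2}$ needs attention, and in that range polynomial factors in $n$ do not affect the relation $\prec$.

Insert (22) into $X_n(h)=\langle h(s')e^{2in\theta'}\rangle$. Expand by Taylor's formula, giving $\omega$ and $\bar\omega$ order one and $Q=\beta^2sq$ order two. The remainder of order $J$ has mean $O(\epsilon^{J/2})$, and $J$ is arbitrary. A term of order $l$ is $O(\beta^l)$, up to polynomial factors in $n$ and $s$, and shifts the harmonic by at most $l$.

The first-order terms are
$$e^{2in(\theta+\varphi)}\big[\omega(\mathcal E+n)+\bar\omega(\mathcal E-n)\big]h.$$
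By (24), their averaged coefficients are $O(\epsilon^2)$ up to a factor $1+|n|$. The second-order terms that do not shift the harmonic are
$$e^{2in(\theta+\varphi)}\big[|R|^2(\mathcal E^2+\mathcal E-n^2)-\beta^2q_0s\mathcal E\big]h.$$
Consequently
$$(1-z_n)X_n(h)-\beta^2e^{2in\bar\varphi}X_n\big((L-n^2)h\big)=\epsilon^2\!\!\sum_{|l|=1,2}\!\!X_{n+l}(\cdot)+\epsilon^3\sum_{|l|\le3}X_{n+l}(\cdot)+\mathcal R_n.\tag{25}$$
Here $\mathcal R_n\prec\epsilon^4$. Each dot stands for a member of a bounded family multiplied by a fixed power of $1+|n|$.

*Non-resonant harmonics.* By (23), equation (25) implies
$$(1-e^{2in\bar\varphi})X_n=\epsilon^2\sum_{|l|\le2}X_{n+l}(\cdot)+\mathcal R_n',\qquad\mathcal R_n'\prec\epsilon^3.\tag{26}$$
In particular $|\sin n\bar\varphi|\,X_n\prec\epsilon^2$. Call $n$ resonant if
$$|\sin n\bar\varphi|<\tfrac12\min\big(|\sin\bar\varphi|,|\sin2\bar\varphi|\big).$$
This minimum is at least $cd$, so $X_n\prec\nu$ for non-resonant $n$. The indices $\pm1,\pm2$ are non-resonant. If $n$ is resonant, the triangle inequality for $|\sin|$ shows that $n\pm1$ and $n\pm2$ are not.

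*Resonant harmonics $n\ne0$.* By (26), replacing $e^{2in\bar\varphi}$ by $1$ on the left of (25) introduces an error $\prec\epsilon^4$. The left side is then $\beta^2X_n\big((\mu_n-L)h\big)$, where
$$\mu_n=\frac{1-z_n}{\beta^2}+n^2,\qquad\mathrm{Re}\,\mu_n\ge\frac{c\epsilon^2}{\beta^2}.$$
Given $h_0$, use Lemma 2 to choose $h$ with $\beta^2(\mu_n-L)h=\epsilon^2h_0$. Dividing (25) by $\epsilon^2$ gives
$$X_n(h_0)=\sum_{|l|=1,2}X_{n+l}(\cdot)+\epsilon\sum_{|l|\le3}X_{n+l}(\cdot)+\mathcal R_n'',\qquad\mathcal R_n''\prec\epsilon^2.$$
The first sum is $\prec\nu$. Hence $X_n\prec\nu+\epsilon$ for all $n\ne0$.

For $|n|\ge4$, the second sum does not contain $X_0$. Substituting the bound just obtained improves it to $X_n\prec\nu$, since $\epsilon^2\le C\nu$. For $n=\pm3$, substitution into (26) gives $|\sin3\bar\varphi|\,X_{\pm3}\prec\epsilon^2(\nu+\epsilon)$. As $|\sin3\bar\varphi|+\epsilon^2\asymp d_3+\epsilon^2$, we conclude that
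$$X_n\prec\nu\quad(n\ne0,\pm3),\qquad X_{\pm3}\prec\nu+\frac{\epsilon^3}{d_3+\epsilon^2}.\tag{27}$$

### 4.3. The zeroth harmonic and Result 1

For $h=1$ and $n=1$, relations (22)–(24) give the sharper bound $|X_1(1)|\le C\beta\epsilon/d$. The middle term of (18) equals $\langle\ln|A|^2\rangle+2\,\mathrm{Re}\langle\ln(1+\omega)\rangle$. Therefore
$$2\gamma b=\beta^2+O\big(\beta\epsilon|X_1(1)|+\beta^2|X_2(1)|+\beta^3|X_3(1)|+\beta^4\big)=\beta^2\big(1+O(\nu)\big).$$
By (19), this is (7).

The left side of (18) equals $\beta^2[\bar qX_0(s)+O(\nu)]$. Hence $X_0(s)=2/b+O(\nu)$. Lemma 1 allows us to sum the Fourier series up to $|n|=\epsilon^{-1/2}$ with a negligible error, and (27) gives
$$\langle s\,\delta(\theta-\alpha)\rangle=\frac2{\pi b}+O\Big(\nu+\frac{\epsilon^3}{d_3+\epsilon^2}\Big).$$
The denominator in (14) changes this by at most $\beta^2\langle s^2\delta(\theta-\alpha)\rangle/2\kappa=O(\epsilon^2/\kappa)$. The prefactor in (14) is $k^3u^{-2}(1+O(\nu))$. This proves (6).

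Expanding the square and using $|\xi_*|\le C\Delta/|S_0|$, we find throughout (5) that
$$\langle(\xi-\xi_*)^2S_\xi^2\rangle=M_2S_0^2-M_3\Delta\,\frac{dS_0^2}{dU}+O\Big(\Delta^2+\frac{\Delta^4}{S_0^2}\Big).\tag{28}$$
Together with (6), this gives (3) and (8) under the stated conditions.

## 5. Resonances. Localization length

### 5.1. The limiting diffusion

In the window of Result 2 we take $K=k$ and $s=b|\zeta|^2/2\sigma^2$. The moments of $s$ are bounded by Lemma 1(a).

Put $\eta=-b\Delta\xi/2k_j$, so that $\langle\eta^2\rangle=\sigma^2$. The formulas for $A$ and $B$ give $\varphi=bk_\xi+O(\Delta^3)$, and hence
$$\bar\varphi=\frac{\pi j}2+\sigma^2y+O(\Delta^3),\qquad\varphi-\bar\varphi=\eta+O(\Delta^2).$$
They also give $R=ig\eta^2+O(\Delta^3)$ for even $j$ and $R=g\eta+O(\Delta^2)$ for odd $j$. Moreover $q_0\to b/2$, and $q_1\to0$ for even $j$.

Let $f(\theta,s)$ be smooth with compact support in $s\ge0$. By (22), its mean increment over two steps is $2\sigma^2\mathcal Gf+o(\sigma^2)$, uniformly, where
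$$\mathcal G=\tfrac12\partial_\theta^2+y\partial_\theta-s\mathcal E+\begin{cases}g\,(\cos2\theta\,\partial_\theta+2\sin2\theta\,\mathcal E),&j\text{ even},\\[2pt]\tfrac12g^2(2\cos2\theta\,\mathcal E-\sin2\theta\,\partial_\theta)^2,&j\text{ odd}.\end{cases}\tag{29}$$
For odd $j$, the terms linear in $R$ or $q_1$ cancel between the two steps, because $e^{2i\theta}$ changes sign. The quadratic terms are those of the flow of $\bar\zeta$, regarded as a vector field, run for the random time $g\eta$. For even $j$, the angular part of (29) is the diffusion found in [12].

The phase is an autonomous non-degenerate diffusion on the circle. It therefore has a unique stationary density $\rho$, which is smooth and positive. The intensity obeys $d\ln s=d\Gamma_t-s\,dt$, where $\Gamma_t$ does not involve $s$. In the stationary state $\Gamma_t/t\to\bar\Gamma$, with
$$\bar\Gamma=2g\int\rho\sin2\theta\,d\theta\quad(j\text{ even}),\qquad\bar\Gamma=g^2\int\rho\,(1-\cos4\theta)\,d\theta\quad(j\text{ odd}).$$
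Multiply the stationary equation for $\rho$ by $\ln\rho$ and integrate. For even and odd $j$ respectively, this gives
$$\bar\Gamma=\frac12\int\frac{\rho'^2}\rho\,d\theta,\qquad4g^2\int\rho\cos4\theta\,d\theta=\int(1+g^2\sin^22\theta)\frac{\rho'^2}\rho\,d\theta.$$
A constant solves neither stationary equation. So $\bar\Gamma>0$ in both cases, and $\bar\Gamma<g^2$ for odd $j$.

The equation for $1/s$ is linear. Since $\bar\Gamma>0$, it has exactly one finite stationary solution,
$$\frac1{s_0}=\int_{-\infty}^0e^{\Gamma_t-\Gamma_0}dt.$$
Thus there is a unique stationary law $\Pi$ with $s>0$, and stationarity of $\ln s$ gives $\int s\,d\Pi=\bar\Gamma$. Every stationary law is a mixture of $\Pi$ and the law concentrated at $s=0$. We define
$$F_j(y,\alpha)=\frac\pi{g^2}\int s\,\delta(\theta-\alpha)\,d\Pi,\qquad\text{so that}\quad\bar F_j=\frac{\bar\Gamma}{g^2}.\tag{30}$$

### 5.2. Derivation of Result 2

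Let $\Delta\to0$ while $y$ converges. The stationary laws of $(\theta,s)$ are tight, and each limit point annihilates $\mathcal Gf$ for all $f$ as above. By Echeverría's theorem [15, Theorem 4.9.17], a probability law with this property is stationary for the diffusion generated by $\mathcal G$. For odd $j$, one-step stationarity shows that the limit is also invariant under $\theta\to\theta+\pi/2$.

Divide (18) by $\sigma^2$ and pass to the limit, using (22) and the moment bounds. For odd $j$, the invariance just noted removes the first harmonics. We find that $2\gamma b/\sigma^2\to\bar\Gamma$ and that the limit law gives $s$ the mean $\bar\Gamma$. It therefore has no mass at $s=0$ and equals $\Pi$.

By Lemma 1(b), the densities $\langle s\,\delta(\theta-\alpha)\rangle$ converge uniformly in $\alpha$. Substitution into (14) gives (9). The sequence of values of $y$ was arbitrary, so the convergence is locally uniform in $y$ and $F_j$ is continuous.

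To prove positivity, use the bounded family $h_a=1/(1+s/a)$, $0<a\le1$. By Lemma 1(b), the functions $\rho_a(\alpha)=\int h_a\,\delta(\theta-\alpha)\,d\Pi$ have uniformly bounded derivatives. Their integrals tend to zero with $a$, so $\rho_a\to0$ uniformly. Since $s\ge a(1-h_a)$, for small $a$ we get
$$g^2F_j/\pi\ge a(\rho-\rho_a)>0.$$

It remains to prove (10), so let $j$ be even. The coefficients $c_n=\int\rho\,e^{in(2\theta-\pi/2)}d\theta$ satisfy
$$g(c_{n-1}-c_{n+1})=2(n-iy)c_n\quad(n\ge1),\qquad c_0=1.$$
The bounded solution is $c_n=I_{n-iy}(g)/I_{-iy}(g)$, and $\bar\Gamma=2g\,\mathrm{Re}\,c_1$. This is the first formula in (10). The continued fraction for this solution gives $c_1=g/[2(1-iy)+O(g^2)]$. Hence $\bar F_j=(1+O(g^2))/(1+y^2)$.

Under $\Pi$ we have $s\le2g$, because $d\ln s\le(2g-s)\,dt$. Applying stationarity to $se^{2in\theta}$ gives
$$2n(n-iy)\int se^{2in\theta}d\Pi=\int\big(2ing\cos2\theta+2g\sin2\theta-s\big)\,se^{2in\theta}\,d\Pi.$$
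By the Cauchy–Schwarz and Parseval inequalities, the nonzero Fourier coefficients of $F_j$ have absolute sum at most $Cg\max_\alpha F_j$. For small $g$ this gives $F_j=\bar F_j(1+O(g))$, completing the proof of (10).

### 5.3. The flanks of the peak

In the range of Result 3,
$$S_\xi=\pm\frac{b\Delta}{2k_j^2}(\tau-\xi)+O(\Delta^2),\qquad\xi_*=-\frac{M_2}\tau+O(\Delta).$$
Also $(\xi+M_2/\tau)(\tau-\xi)=M_2+v\xi-\xi^2$. The relative error in (6) is $O(\Delta)$ here, and (11) follows. The constant $M_4-M_2^2-M_3^2/M_2$ is the minimal mean square of $M_2+v\xi-\xi^2$. It is positive because $\xi$ has a density.

Near $k_j$, in the domain (5), we have $|\xi_*|\asymp1/|\tau|$. Once $d/\epsilon^2$ is large enough, (6) and (20) give
$$W\asymp\Delta^4\big(|\tau|+|\tau|^{-1}\big)^2.$$
In the remaining window, $W\asymp\Delta^2$ by Result 2. So the smallest values occur at $|\tau|\asymp1$, where (11) applies. Combining (6), (20) and Result 2 in the same way gives $c\Delta^4\le W\le C\Delta^2$ on compact subsets of $(u,0)$.

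By (7), on the flanks $\gamma$ is the bracket in (11) multiplied by $b\Delta^4/32k_j^6$. The interpolation formula of [12] would replace this bracket by $2M_2^2+M_2v^2$. For $p$ uniform on $[-\frac12,\frac12]$, the minimum of that expression is $1/72$, while the true value is $1/180$. The largest localization length is thus $5/2$ times the value given by the interpolation.

## 6. Calculating the return probability

In the domain (5), the main term of (6) is at most $Ck\Delta^2$, and $dU=2k\,dk$. The errors in (6) therefore contribute at most
$$C\Delta^4\int\Big(\frac1d+\frac{\epsilon}{d_3+\epsilon^2}+\frac1\kappa\Big)dk=O\big(\Delta^4\ln(1/\Delta)\big).$$
The error in (28) contributes $O(\Delta^4)$, because $|S_0|\ge c\Delta^2$ there. The windows around the $k_j$ have total length $O(\Delta^2)$. In them $W\le C\Delta^2$, by (14) and Lemma 1 with $K=k$.

It remains to estimate the states with $E_n\le u+C_0\Delta$. For these, $e=(E_n-u)/\Delta$ is bounded. Put $Y=\sqrt\Delta\,(r-x)$ and $\psi_n(x)=\psi_n(r)\kappa\Delta^{-1/2}\Psi(Y)$. Then
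$$\Psi''=(\xi(Y)-e)\Psi,\qquad\Psi(0)=\sqrt\Delta/\kappa,\qquad\Psi'(0)=1,$$
where $\xi(Y)$ is the rescaled step function.

There is a non-random $Y_0>0$ such that $\Psi\ge Y/2$ on $[0,Y_0]$. Bessel's inequality, applied to the indicator function of this interval, gives
$$\sum_{E_n\le u+C_0\Delta}\psi_n(r)^2\le C\Delta^{3/2}.$$
For any $Y_1\ge1$, normalization gives $\psi_n(r)^2\le C\Delta^{3/2}\big/\int_0^{Y_1}\Psi^2dY$.

By the law of large numbers, the primitive of $\xi(Y)$ tends to zero in probability, uniformly on $[0,Y_1]$. Hence $\Psi\to\sin(\sqrt e\,Y)/\sqrt e$, uniformly in $e$. With probability tending to one, the last integral is therefore at least $cY_1$ for all these states. Their contribution to $D$ is at most $C\Delta^3/Y_1+o(\Delta^3)$. Since $Y_1$ is arbitrary, it is $o(\Delta^3)$.

The two explicit terms of (8) contribute $O(\Delta^{7/2})$ on $[u,u+C_0\Delta]$ and $O(\Delta^4)$ in the windows. So $D$ equals their integral over $(u,0)$, up to $o(\Delta^3)$. Integrating by parts and using
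$$\int_0^{k_0}\frac{\sin^2kb}{k^2}\,dk=b\,\mathrm{Si}(2k_0b)-\frac{\sin^2k_0b}{k_0},$$
we obtain (12).

## 7. Conclusions

Formulas (6) and (9) together determine $W$ with vanishing relative error on every compact subset of $(u,0)$. They prove the formula of [4] away from $kb\in\frac\pi2\mathbb Z$, add the next order, and replace it near those points. The proposed points of delocalization are peaks of localization, of the same order as $W$ elsewhere in the band. The weakest localization occurs at a distance of order $\Delta$ on either side, and it depends on the third and fourth moments of the disorder.

The profiles $F_j$ are characterized through the diffusion (29); we have not found them in closed form. Within $O(\Delta)$ of the band bottom we have estimated only the integral of $W$. The proofs use the density of the disorder and do not cover discrete distributions.

## 8. Appendix

### Proof of Lemma 1

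Let $\ell=\lceil\epsilon^{-2}\rceil$. Start from a stationary $\zeta_0=|\zeta_0|e$ and add $\ell$ independent steps. With $P_l=T_l\cdots T_1$,
$$\zeta=\frac{P_\ell\zeta_0}{\sqrt{1+|\zeta_0|^2\Sigma}},\qquad\Sigma=\sum_{l=1}^\ell Q_l(P_{l-1}e).$$
Put $\Lambda=\max_{l\le\ell}\|P_l\|$. Then $|P_le|\ge1/\Lambda$, and every product of consecutive matrices has norm at most $\Lambda^2$.

By (21), $\langle|Te'|^{2m}\rangle\le1+C_m\epsilon^2$ for each unit vector $e'$. Also $\langle T\rangle^{-l}P_l$ is a martingale, and $\|\langle T\rangle^{\pm l}\|\le C$ for $l\le\ell$. Doob's inequality shows that all moments of $\Lambda$ are uniformly bounded.

Inside the steps,
$$\frac{d\theta}{dx}=\frac{k_\xi^2}K\cos^2\theta+K\sin^2\theta\asymp k,$$
and $\ell k\ge1$. So the set where $|\cos\theta|\le\eta$ has length at most $C\eta\ell$. Taking $\eta$ small, we obtain for any set $\mathcal I$ of at least $c'\ell$ steps
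$$\sum_{l\in\mathcal I}Q_l(P_{l-1}e)\ge c\,\ell\,\Lambda^{-2},\tag{31}$$
with $c$ depending on $c'$. In particular $|\zeta|^2\le\Lambda^2/\Sigma\le C\epsilon^2\Lambda^4$, which proves (a).

For (b) we integrate by parts in the disorder, using the splitting device of Bally and Caramellino [16]. The density $p$ is bounded below on some interval. We can therefore introduce marks $\iota_l\in\{0,1\}$ such that the pairs $(\xi_l,\iota_l)$ are independent and identically distributed, and $\xi_l$ is uniform on that interval when $\iota_l=1$. Choose a nonzero smooth $\chi$ supported inside the interval, with $0\le\chi\le1$, and put
$$\chi_l=\iota_l\chi(\xi_l),\qquad Z=\epsilon\sum_l\chi_l\,\partial_{\xi_l},\qquad V=\epsilon\sum_l\iota_l\,\chi'(\xi_l).$$
Then $\langle ZG\rangle=-\langle VG\rangle$ for smooth $G$. The summands of $V$ are independent, bounded and centred, so $V$ has bounded moments of all orders. For $m\ge1$, $Z^mV=O(1)$.

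By (21), $Z^mT_l=O(\epsilon^2)$ for $m\ge1$. Leibniz's rule gives $\|Z^mP_l\|\le C\Lambda^{2m+2}$ and $|Z^m\Sigma|\le C\ell\Lambda^C$. Using (31) for $\Sigma$, we see that $Z^m\theta$ and $Z^m\ln s$ are bounded by $C\Lambda^C$. Also $s\le\Lambda^2s_0$, where $s_0=|\zeta_0|^2/\lambda^2$ is independent of $\Lambda$.

Write $\langle\chi_l\rangle=3c_1$. Let $\Xi\in[0,1]$ be a smooth function of $\ell^{-1}\sum\chi_l$, equal to $0$ below $c_1$ and to $1$ above $2c_1$. On its support, at least $c_1\ell/2$ of the $\chi_l$ are at least $c_1/2$. The Wronskian identity and (31) then give
$$|Z\theta|=\frac{\epsilon\Delta}{K|P_\ell e|^2}\sum_l\chi_lQ_l(P_{l-1}e)\ge c\Lambda^{-4}.$$
Now apply the identity
$$2in\,\langle e^{2in\theta}G\rangle=-\Big\langle e^{2in\theta}\,(Z+V)\frac G{Z\theta}\Big\rangle$$
$m$ times, starting from $G=\Xi\,h(s)$. The resulting weight is bounded by a polynomial in $\Lambda$, $|V|$ and $s_0$. Hence
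$$|\langle e^{2in\theta}\,\Xi\,h(s)\rangle|\le C_m(1+|n|)^{-m}.$$
This gives the smooth part of the density.

The remaining weight $1-\Xi$ vanishes unless $\sum_{l<\ell}\chi_l\le2c_1\ell$. By Hoeffding's inequality, this event has probability at most $e^{-c\ell}$, and it does not involve the last step. We have $\min q\ge ck^2$. By (17), integration over the last step therefore bounds the conditional density of $\theta$ by $C/\epsilon k^2$, and $s\le C/k^2\lambda^2$. Both bounds are polynomial in $1/\epsilon$. The remaining part of the density is thus $O(\epsilon^m)$ for every $m$. ∎

### Proof of Lemma 2

The operator $L$ generates the inverse of the exponential functional of Brownian motion that appears in [5]:
$$s_t=\frac{s\,e^{G_t}}{1+\bar qs\int_0^te^{G_{t'}}dt'},\qquad G_t=t+\sqrt2\,\mathsf B_t,$$
where $\mathsf B_t$ is a standard Brownian motion. Put
$$h(s)=\mathrm{Re}\,\mu\int_0^\infty e^{-\mu t}\,\mathbb E\,h_0(s_t)\,dt.$$
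The derivative $\mathcal E\ln s_t$ has the form $1/(1+as)$ with $a\ge0$. Hence $|\mathcal E^m\ln s_t|\le C_m$ for $m\ge1$. Moreover $L(1+s)^l\le C_l-(1+s)^l$, which gives $\mathbb E(1+s_t)^l\le C_l'(1+s)^l$ for all $t$.

The functions $\mathbb E\,h_0(s_t)$, $t\ge0$, therefore form a bounded family, and so do the functions $h$. The backward Kolmogorov equation and an integration by parts in $t$ give $(\mu-L)h=(\mathrm{Re}\,\mu)h_0$. ∎
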